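# The continuum-of-urns limit: exact hypotheses, exact rate and exact range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy showed that the continuum-of-urns scheme built from an exchangeable partition is directed by an explicit completely random measure, the generalized beta process. We strengthen this theorem in three ways. First, we give a necessary and sufficient condition for discrete urn models to converge to the scheme. Second, we find the exact order of the total variation error for beta processes, stable beta processes and all finite hierarchies of them. With $m$ equal urns, each having $\kappa$ blocks on average, it is $\min(1,\kappa^{3/2}/m)$. In particular, the finite beta–Bernoulli model with $n\to\infty$ rows approximates the Indian buffet process if and only if $m\gg(\log n)^{3/2}$. This closes the gap between the known bounds $\log n$ and $\log^2 n$, and we also obtain the exact asymptotic error. Third, we prove a converse that identifies all generalized beta processes, by characterizing the structural distributions of exchangeable partitions.

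## 1. Introduction and results

### 1.1 Roy's theorem

Let $\Omega$ be locally compact, second countable and Hausdorff. A *hazard measure* is a locally finite measure $B$ on $\Omega$ whose atoms have mass at most one. Write $B^c$ for its diffuse part and $B^{(2)}=\sum_sB\{s\}^2\delta_s$. A *Bernoulli process* with hazard $B$ is a Poisson process with intensity $B^c$, to which each atom $s$ is added independently with probability $B\{s\}$.

Consider an exchangeable partition of $\mathbb N$ with block frequencies $(P_j)$. Let $K_n$ be its number of blocks in $[n]=\{1,\dots,n\}$, and put
$$\nu=\mathbb E\sum_{j:P_j>0}\delta_{P_j},\qquad \Delta=1-\mathbb E\sum_jP_j,\qquad \varsigma(dp)=\Delta\,\delta_0(dp)+p\,\nu(dp).$$
The probability measure $\varsigma$ is the *structural distribution*. With independent Bernoulli($q$) variables $\xi_j$, let
$$Q_q=\sum_jP_j\xi_j+q\Big(1-\sum_jP_j\Big).$$

Let $\pi=(\pi_s)_{s\in\Omega}$ be a measurable family of laws of exchangeable partitions. The *generalized beta process* with mean $B$ is
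$$H=\Delta_s\,B^c(ds)+\sum_{s:B\{s\}>0}Q^s\delta_s+\sum_{(s,p)\in\eta}p\,\delta_s .$$
Here $Q^s$ has the law of $Q_{B\{s\}}$ under $\pi_s$, the process $\eta$ is Poisson with intensity $B^c(ds)\nu_s(dp)$, and all of these are independent. Given $H$, let $X_1,X_2,\dots$ be independent Bernoulli processes with hazard $H$. Write $\mathcal U(\pi,B)$ for the law of $(H,X_1,X_2,\dots)$.

When $B$ is purely atomic, Kingman's paintbox theorem shows that this is the following *discrete urn model*. Each atom $s$ has its own partition. Each block is selected independently with probability $B\{s\}$, and $X_j\{s\}=1$ when the block containing $j$ is selected.

The main theorem of Roy [R, Theorems 1.1–1.2 and §6] says that the continuum-of-urns scheme, together with its directing measure, has law $\mathcal U(\pi,B)$. Roy introduces the scheme as the limit of discrete models with $B_m\to B$ setwise [R, §1.2 and §9], and also constructs it directly.

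### 1.2 Best previous results

**Convergence.** A setwise limit of purely atomic measures is purely atomic, as one sees by testing on the complement of the union of their atoms. So the limit theorem in [R] never produces the drift or the Poisson part of $H$. This does not affect Roy's direct construction. Convergence of particular i.i.d. approximations to completely random measures is proved in [AZ, LMC, N]. The Gibbs-type case of Roy's scheme is developed in [HR].

**Rate.** The best bounds I know are those of Nguyen, Huggins, Masoero, Mackey and Broderick [N, §4], for a class of models without power laws. For the beta–Bernoulli model with $n$ rows and $m$ columns, they bound the total variation distance from the Indian buffet process by
$$C\,\frac{1+\log^2n+\log n\log m+\log m}{m}.$$
They also prove a lower bound of order $1/m$, and show that $m$ must be at least of order $\log n$.

**Range.** Identifying all generalized beta processes requires knowing which laws are structural distributions. This is posed as a problem in [P, §2.3], following Pitman and Yor [PY]. They showed that a density $\phi$ is structural if $(1-p)\phi(p)$ is nonincreasing; see [GP] for the case $\Delta>0$. When $\nu$ is finite and $\Delta=0$, the question is essentially the perfect packing problem treated by Rhee and Talagrand [Rh, RT]. I know of no previous general criterion.

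### 1.3 New results

Spaces of measures carry the vague topology. The family $\pi$ is *continuous* if the probability of each partition of each $[n]$ is continuous in $s$.

**Theorem 1 (exact hypotheses).** Let $\pi$ be continuous, and let $B_m,B$ be hazard measures. The following are equivalent.

1. $\mathcal U(\pi,B_m)\to\mathcal U(\pi,B)$ weakly.
2. The law of $X_1$ under $\mathcal U(\pi,B_m)$ converges weakly to its law under $\mathcal U(\pi,B)$.
3. $B_m\to B$ and $B_m^{(2)}\to B^{(2)}$ vaguely.

Every $B$ has purely atomic approximations satisfying condition 3: keep its atoms and break $B^c$ into small atoms at other points. Thus the whole of Roy's formula arises as a continuum limit, and the directing measures converge too.

For the rate, let $\Pi$ be any random partition of a nonempty finite set. Let $K$ be its number of blocks and $\kappa=\mathbb EK$. Let $A_q$ be the union of the blocks selected independently with probability $q$. For nonempty sets $a$, put
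$$\mu(a)=\mathbb P(a\in\Pi),\qquad \lambda_q(a)=\mathbb P(A_q=a).$$
Note that $\sum_a\mu(a)=\kappa\ge1$.

Take finitely or countably many independent urns with weights $q_i\in(0,1]$ and $\sum_iq_i=\gamma\in(0,\infty)$. Let $F_a$ count the urns that produce $a$. Write $\mathrm{Po}(\ell)$ for the law of independent Poisson variables with means $\ell(a)$. When $\Pi$ is the restriction of an exchangeable partition to $[n]$, the law $\mathrm{Po}(\gamma\mu)$ is Roy's generalized Indian buffet process [R, Theorem 1.6]. Define
$$d=d_{\rm TV}\big(F,\mathrm{Po}(\gamma\mu)\big),\qquad D=\sqrt\kappa\,\sum_iq_i\min(1,\kappa q_i).$$
Attaching i.i.d. locations to the features, as in [N], does not change $d$.

Write $\mathrm{EP}(\alpha,\theta)$ for the Ewens–Pitman partition, with $0\le\alpha<1$ and $\theta>-\alpha$. It gives the beta process when $\alpha=0$ and the stable beta process [TG] when $\alpha>0$.

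An *Ewens–Pitman hierarchy* is a random partition of the leaves of a finite rooted tree, defined recursively. A leaf carries its singleton partition. An internal vertex $v$ collects the blocks of its children and merges them according to an independent $\mathrm{EP}(\alpha_v,\theta_v)$ partition. This is the Chinese restaurant franchise construction [TJBB]. As explained in §5, it describes hierarchical beta processes [TJ] and Roy's hierarchical stable beta processes.

Below, $\Phi$ is the standard normal distribution function and $(x)_k$ is the rising factorial.

**Theorem 2 (exact rate).**

(a) For every random partition and all weights,
$$c_\gamma\min(1,D)\le d\le\tfrac52\,\mathbb E[K^2]\sum_iq_i^2,$$
where $c_\gamma>0$ depends only on $\gamma$.

(b) For every Ewens–Pitman hierarchy, including a single Ewens–Pitman partition,
$$c_\gamma\min(1,D)\le d\le C\min(1,D).$$
Here $C$ depends only on $\gamma$, the depth of the tree and the set of parameter pairs used.

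(c) Let $\Pi$ be $\mathrm{EP}(\alpha,\theta)$ on $[n]$. Let $n\to\infty$ with $\gamma$ fixed, and suppose that either the weights are equal or $\kappa\max_iq_i\to0$. Then
$$\frac{d}{2\Phi(t/2)-1}\longrightarrow1,\qquad t=\sigma\gamma^{-1/2}\kappa^{3/2}\sum_iq_i^2 .$$
Here $\sigma^2=1/3$ if $\alpha=0$, and for $\alpha>0$,
$$\sigma^2=\rho^2\sum_{k\ge1}\frac{\alpha\,[(1-2\alpha)_{k-1}]^2}{(1-\alpha)_{k-1}\,k!},\qquad \rho=\frac{\Gamma(\theta+\alpha)\,\Gamma(\theta+\alpha+1)}{\Gamma(\theta+1)\,\Gamma(\theta+2\alpha)} .$$

With $m$ equal weights, (b) reads $d\asymp\min(1,\kappa^{3/2}/m)$. For the stable beta process this is $\min(1,n^{3\alpha/2}/m)$. The proof also covers the slightly different finite model used in [GG, N].

**Corollary.** Fix $\gamma,\theta>0$. Consider $m\ge\gamma$ columns with i.i.d. $\mathrm{Beta}(\gamma\theta/m,\theta)$ success probabilities, and $n\ge2$ rows. The distance of the resulting feature allocation from the Indian buffet process with mass $\gamma$ and concentration $\theta$ satisfies
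$$d\asymp\min\Big(1,\frac{(\log n)^{3/2}}m\Big).$$
As $n\to\infty$, for any sequence $m=m(n)$,
$$d\sim2\Phi\Big(\frac{(\gamma\theta\log n)^{3/2}}{2\sqrt3\,m}\Big)-1 .$$

Finally, call $f:[0,1]\to[0,\infty)$ *superadditive* if $f(x+y)\ge f(x)+f(y)$ whenever $x+y\le1$. For a measure $\nu$ on $(0,1]$, consider the condition
$$\int f\,d\nu\le f(1)\quad\text{for every continuous superadditive }f.\tag{S}$$

**Theorem 3 (exact range).** Let $\varsigma$ be a probability measure on $[0,1]$, and let $\nu(dp)=p^{-1}\varsigma(dp)$ on $(0,1]$.

(a) $\varsigma$ is a structural distribution if and only if (S) holds.

(b) Let $H$ be any completely random hazard measure without fixed atoms and with locally finite mean $B$. Write its Lévy measure as $B(ds)\nu_s(dp)$. Then $H$ is a generalized beta process if and only if $\nu_s$ satisfies (S) for $B$-almost every $s$.

(c) Condition (S) holds if $\nu$ has a density $w$ such that $w(p)-w(1-p)$ is nonnegative and nonincreasing on $(0,1/2)$. This includes every nonincreasing $w$, and it includes the Pitman–Yor condition.

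(d) Deciding whether a finitely supported $\varsigma$ with rational atoms and weights is structural is NP-hard.

By (d), no criterion replacing (S) can be checked in polynomial time unless P = NP.

## 2. Proof of Theorem 1

Condition 3 is a local form of the weak atomic convergence of Ethier and Kurtz [EK]. The implication 1 ⇒ 2 is immediate.

**2 ⇒ 3.** Under $\mathcal U(\pi,B_m)$, the process $X_1$ is Bernoulli with hazard $B_m$. For $f\in C_c(\Omega)$ with $0\le f\le1$, this gives
$$\mathbb Ee^{-X_1f}\le e^{-B_mf/2},\qquad \mathbb Ee^{X_1f}\le e^{2B_mf}.$$
The first expectation has a positive limit, so $B_mf$ is bounded. The second inequality then gives convergence of all moments of $X_1f$. Its mean is $B_mf$ and its variance is $B_m(f^2)-B_m^{(2)}(f^2)$. Condition 3 follows.

**3 ⇒ 1.** Fix nonnegative $g,f_1,\dots,f_n\in C_c(\Omega)$, and set
$$\psi(s,p)=e^{-pg(s)}\prod_{j\le n}\big(1-p+pe^{-f_j(s)}\big),\qquad h(s,p)=\frac{1-\psi(s,p)}p .$$
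With $h(s,0)=g(s)+\sum_j(1-e^{-f_j(s)})$, we have $h\in C_c(\Omega\times[0,1])$.

Define $\varsigma_{s,q}(dp)=q^{-1}p\,\mathbb P_{\pi_s}(Q_q\in dp)$ for $q>0$, and $\varsigma_{s,0}=\varsigma_s$. The moment $\mathbb EQ_q^{k+1}$ is the probability that all of $[k+1]$ is selected. Hence
$$\int p^k\,\varsigma_{s,q}(dp)=\mathbb E_{\pi_s}q^{K_{k+1}-1}\qquad(k\ge0).$$
This also holds at $q=0$, where both sides equal $\mathbb P_{\pi_s}(K_{k+1}=1)$.

Thus $\varsigma_{s,q}$ is weakly continuous in $(s,q)$, and $u(s,q)=\int h(s,p)\,\varsigma_{s,q}(dp)$ belongs to $C_c(\Omega\times[0,1])$. Also $1-qu(s,q)=\mathbb E_{\pi_s}\psi(s,Q_q)\ge\inf\psi>0$. So the function
$$v(s,q)=-q^{-1}\log(1-qu(s,q)),\qquad v(s,0)=u(s,0),$$
belongs to $C_c(\Omega\times[0,1])$ as well.

Let $\hat B$ be the image of $B$ under $s\mapsto(s,B\{s\})$. Conditioning on $H$ and applying Campbell's formula gives
$$\mathbb Ee^{-Hg-\sum_jX_jf_j}=e^{-\int u(s,0)B^c(ds)}\prod_s\big(1-B\{s\}u(s,B\{s\})\big)=e^{-\hat Bv}.$$
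Convergence of these Laplace functionals implies convergence in law [K, Theorem 16.16]. It therefore suffices to show that $\hat B_m\to\hat B$.

The sequence $\hat B_m$ is bounded on compact sets. Let $\Lambda$ be a vague subsequential limit. Its first marginal is $B$.

Take $(s,q)\in\operatorname{supp}\Lambda$, a compact neighbourhood $V$ of $s$, and $\epsilon>0$. For large $m$ in the subsequence, $V$ contains a point $s'$ with $B_m\{s'\}>q-\epsilon$. Thus $B(V)\ge\limsup B_m(V)\ge q-\epsilon$. Shrinking $V$ and $\epsilon$ gives $q\le B\{s\}$.

On the other hand, for nonnegative $f\in C_c(\Omega)$,
$$\int f(s)\,q\,d\Lambda=\lim B_m^{(2)}f=B^{(2)}f=\int f(s)B\{s\}\,d\Lambda .$$
So $q=B\{s\}$ holds $\Lambda$-almost everywhere, and $\Lambda=\hat B$. ∎

## 3. Proof of Theorem 2(a)

**Upper bound.** One urn of weight $q$ produces a nonempty set with probability $p\le q\kappa$. By Le Cam's inequality, its count vector is within $p^2\le q^2\mathbb EK^2$ of $\mathrm{Po}(\lambda_q)$. Separating the cases of one selected block and several selected blocks gives
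$$\sum_a|\lambda_q(a)-q\mu(a)|\le q\,\mathbb E\big[K(1-(1-q)^{K-1})\big]+q^2\,\mathbb E\binom K2\le\tfrac32q^2\,\mathbb EK^2 .$$
This sum bounds the distance between $\mathrm{Po}(\lambda_q)$ and $\mathrm{Po}(q\mu)$. Summing over the independent urns proves the upper bound.

This order can be attained. Take the partition into $n\ge2$ singletons and $m$ equal weights. The limit has no feature of size two or more, while the finite model has one with probability of order $\min(1,n^2/m)$. So (b) does not hold for all partitions.

**Lower bound.** The total $\sum_aF_a$ is a sum of independent Bernoulli variables with means $p_i=1-\mathbb E(1-q_i)^K$. By Jensen's inequality, $q_i\le p_i\le1-(1-q_i)^\kappa$. So the following lemma applies.

**Lemma 4.** Let $\kappa\ge1$. Let $N$ be a sum of independent Bernoulli($p_i$) variables with $q_i/2\le p_i\le1-(1-q_i)^\kappa$. Then $d_0=d_{\rm TV}(N,\mathrm{Po}(\gamma\kappa))$ satisfies $d_0\ge c_\gamma\min(1,D)$. If $\kappa\ge2$, then also $d_0\ge1-288\gamma/D^2$.

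*Proof.* First let $\kappa<2$, so that $D\le3\sum q_i^2$. We may assume $d_0\le e^{-2\gamma}/2$. For $x\in[0,1]$, the function $G(x)=\mathbb E(1-x)^N=\prod_i(1-xp_i)$ is within $d_0$ of $e^{-x\gamma\kappa}$. Hence $|\log G(x)+x\gamma\kappa|\le2e^{2\gamma}d_0$, and
$$6e^{2\gamma}d_0\ge2\log G(\tfrac12)-\log G(1)=\sum_i\log\Big(1+\frac{p_i^2}{4(1-p_i)}\Big)\ge\frac1{20}\sum_iq_i^2 .$$
This proves the first case.

Now let $\kappa\ge2$. By concavity of $1-e^{-\kappa x/2}$,
$$\kappa q-1+(1-q)^\kappa=\kappa\int_0^q\big(1-(1-x)^{\kappa-1}\big)dx\ge\kappa\int_0^q(1-e^{-\kappa x/2})\,dx\ge\tfrac16\kappa q\min(1,\kappa q).$$
Therefore $\delta=\gamma\kappa-\mathbb EN$ satisfies
$$\delta\ge\sqrt\kappa D/6,\qquad \sum_ip_i^2\le\sqrt\kappa D\le6\delta .$$
Both laws have variance at most $\gamma\kappa$. Chebyshev's inequality at the midpoint of their means gives $d_0\ge1-8\gamma\kappa/\delta^2$, which proves the last claim.

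Put $u=\frac1{12}\min(\kappa^{-1/2},\delta^{-1})$ and $w=e^{\mathrm iu}-1$, so that $u/2\le|w|\le u$. Then $\mathbb Ee^{\mathrm iuN}=e^{\gamma\kappa w+z}$, where
$$z=-\delta w+\sum_i\big(\log(1+p_iw)-p_iw\big).$$
The last sum has modulus at most $6\delta|w|^2\le\delta|w|/2$. So $\delta u/4\le|z|\le1/8$. Since $|e^{\gamma\kappa w}|\ge e^{-\gamma}$, we obtain
$$2d_0\ge|e^{\gamma\kappa w}|\,|e^z-1|\ge e^{-\gamma}\delta u/8\ge e^{-\gamma}\min(1,D)/576.\qquad∎$$

## 4. A uniform expansion for one Ewens–Pitman urn

In this section $\Pi$ is $\mathrm{EP}(\alpha,\theta)$ on $[n]$, and constants depend only on $(\alpha,\theta)$. We use the following standard facts [P, Chapter 3].

- A given partition with block sizes $n_1,\dots,n_l$ has probability $V_{n,l}\prod_i(1-\alpha)_{n_i-1}$, where $V_{n,l}=\prod_{i=1}^{l-1}(\theta+i\alpha)/(\theta+1)_{n-1}$.
- If $|a|=k$, then $\mu(a)=(1-\alpha)_{k-1}(\theta+\alpha)_{n-k}/(\theta+1)_{n-1}$.
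- If $\alpha>0$, all positive moments of $K_n/n^\alpha$ are bounded in $n$, and $\mathbb EK_n\sim n^\alpha\,\Gamma(\theta+1)/(\alpha\Gamma(\theta+\alpha))$.
- If $\alpha=0$, then $K_n$ is a sum of independent Bernoulli variables with means $\theta/(\theta+i)$, $0\le i<n$. Also $Q_q\sim\mathrm{Beta}(\theta q,\theta(1-q))$.

In particular,
$$\mathbb EK_n^3\le C(\mathbb EK_n)^3\qquad(n\ge1).\tag{1}$$

Set
$$r_q(a)=\frac{\lambda_q(a)}{q\mu(a)},\qquad \|f\|^2=\frac1\kappa\sum_a\mu(a)f(a)^2,\qquad w_n(k)=\frac1\kappa\sum_{|a|=k}\mu(a).$$
Thus $w_n$ is a probability distribution on $[n]$.

**Lemma 5.** There are functions $b_n$, bounded uniformly in $n$, with $\|b_n\|\to\sigma$, such that for all $n$ and $0<q\le1/4$,
$$\|r_q\|\le C,\tag{2}$$
$$\max_a|r_q(a)-1-q\kappa\,b_n(a)|\le C(q+q^2\kappa^2)\qquad\text{if }q\kappa\le1.\tag{3}$$

*Proof for $\alpha>0$.* Let $S(k,j)$ be the sum of $\prod_i(1-\alpha)_{n_i-1}$ over the partitions of $[k]$ into $j$ blocks, with $S(0,0)=1$. For $|a|=k$,
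$$\lambda_q(a)=\sum_{j,l\ge0}V_{n,l+j+1}\,S(k,j+1)\,S(n-k,l)\,q^{j+1}(1-q)^l .$$

Let $L$ have the law of $K-1$ given $a\in\Pi$, that is,
$$\mathbb P(L=l)=V_{n,l+1}S(k,1)S(n-k,l)/\mu(a).$$
By the product form of $V$, this is the law of $K_{n-k}$ under $\mathrm{EP}(\alpha,\theta+\alpha)$, with $K_0=0$. Hence $\mathbb EL^2\le C\kappa^2$ uniformly in $k$, and $\mathbb EL/\kappa\to\rho$ for fixed $k$.

Put $\omega=1+\theta/\alpha>0$ and $c_{k,j}=\alpha^jj!\,S(k,j+1)/S(k,1)$. Given $L$, let $J$ be negative binomial:
$$\mathbb P(J=j\mid L)=(1-q)^{L+\omega}(L+\omega)_j\,q^j/j!.$$
Since $V_{n,l+j+1}/V_{n,l+1}=\alpha^j(l+\omega)_j$, we obtain the exact formula
$$r_q(a)=(1-q)^{-\omega}\,\mathbb E\,c_{k,J}.\tag{4}$$

We claim that $c_{k,j}$ is bounded uniformly in both indices. We have $c_{k,0}=1$, and $c_{k,j}=0$ for $j\ge k$. The recursion $S(k+1,j)=(k-j\alpha)S(k,j)+S(k,j-1)$ gives
$$c_{k+1,j}=\frac{(k-(j+1)\alpha)\,c_{k,j}+j\alpha\,c_{k,j-1}}{k-\alpha}\qquad(j\ge1).\tag{5}$$
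For $j<k$ this is a convex combination. For $j=k$ it equals $\frac{k\alpha}{k-\alpha}c_{k,k-1}$, and this coefficient is at most one once $k\ge\alpha/(1-\alpha)$. So $\max_jc_{k,j}$ is eventually nonincreasing in $k$. This proves the claim, and (4) now gives (2).

The claim also gives $|c_{k,J}-1-(c_{k,1}-1)J|\le CJ(J-1)$. The negative binomial moments are
$$\mathbb EJ=q\,\mathbb EL+O(q+q^2\kappa),\qquad \mathbb EJ(J-1)=O(q^2\kappa^2).$$
So (4) yields (3) with the uniformly bounded functions
$$b_n(a)=-(1-c_{k,1})\,\mathbb EL/\kappa .$$

By (5) with $j=1$, we have $1-c_{k,1}=(1-2\alpha)_{k-1}/(1-\alpha)_{k-1}$. For fixed $k$, the formula for $\mu$ gives $w_n(k)\to\alpha(1-\alpha)_{k-1}/k!$. These limits sum to one, so $w_n$ converges in total variation. Hence $\|b_n\|^2\to\sigma^2$.

*Proof for $\alpha=0$.* Here $\lambda_q(a)=(\theta q)_k(\theta-\theta q)_{n-k}/(\theta)_n$, so
$$r_q(a)=\prod_{i=1}^{k-1}\Big(1+\frac{q\theta}i\Big)\prod_{i=0}^{n-k-1}\Big(1-\frac{q\theta}{\theta+i}\Big).$$
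Define $b_n$ by
$$\kappa\,b_n(a)=\sum_{i=1}^{k-1}\frac\theta i-\sum_{i=0}^{n-k-1}\frac\theta{\theta+i}=\theta\log\frac k{n-k+1}+O(1).$$
Both sums are $O(\kappa)$. So $b_n$ is bounded, and expanding the product gives (3).

For all $q\le1/4$ we have $r_q\le e^{q\kappa b_n}\le C(n/(n-k+1))^{\theta/4}$. Also,
$$\kappa\,w_n(k)=\frac\theta k\,\frac{n!\,\Gamma(\theta+n-k)}{(n-k)!\,\Gamma(\theta+n)}\le\frac Ck\Big(\frac{n-k+1}n\Big)^{\theta-1}.$$
Splitting the sum at $k=n/2$, we get
$$\kappa\|r_q\|^2\le C\sum_{k=1}^n\frac1k\Big(\frac{n-k+1}n\Big)^{\theta/2-1}\le C(1+\log n).$$
Since $\kappa\asymp1+\log n$, this is (2).

Finally, fix $x\in(0,1)$. Uniformly for $k\le n^x$ we have $\kappa w_n(k)\sim\theta/k$, so $\sum_{k\le n^x}w_n(k)\to x$. Under $w_n$, therefore, $\log k/\log n$ converges in law to a uniform variable $U$, and $b_n$ converges in law to $U-1$. Thus $\|b_n\|^2\to1/3$. ∎

Together, (2) and (3) give $\|r_q-1\|\le C\min(1,q\kappa)$. Equivalently,
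$$\sum_a\frac{(\lambda_q(a)-q\mu(a))^2}{\mu(a)}\le Cq^2\kappa\min(1,q\kappa)^2\qquad(0<q\le\tfrac14).\tag{6}$$

## 5. Hierarchies and the proof of Theorem 2(b)

For a hierarchy, let $\Pi'$ be the partition formed by the blocks of the root's children, and let $M$ be its number of blocks.

We first identify the model. By the paintbox theorem, $A_q$ can be generated from the top down. The root has weight $Q_q$. An internal vertex whose parent has weight $x$ has weight $Q_x$, drawn with its own parameters. Each leaf is selected with probability equal to its parent's weight.

In the hierarchical (stable) beta process, the root weights instead form a Poisson process with intensity $\gamma\nu$, where $\nu$ belongs to the root's partition law. By the marking theorem, the pattern counts are independent Poisson variables. Their means are
$$\gamma\,\mathbb E\sum_{j=1}^M\mathbf 1\{a\text{ is a union of }j\text{ blocks of }\Pi'\}\int p^j(1-p)^{M-j}\,\nu(dp)=\gamma\mu(a).$$
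So $d$ is the distance between the finite and infinite hierarchical models.

**Lemma 6.** Every Ewens–Pitman hierarchy satisfies $\mathbb EK^3\le C\kappa^3$ and (6). The constants depend only on the depth and the set of parameter pairs.

*Proof.* We prove the moment bound by induction on the depth. It is trivial for a leaf. The induction hypothesis and Minkowski's inequality give $\mathbb EM^3\le C(\mathbb EM)^3$, whatever the number of children.

Let $f(j)=\mathbb EK_j$ for the root's parameters, with $f(0)=0$, and interpolate linearly. The increments $f(j)-f(j-1)=\int(1-p)^{j-1}\varsigma(dp)$ are nonnegative and nonincreasing. So $f$ is nondecreasing and concave, and $f(M)\le f(\mathbb EM)(1+M/\mathbb EM)$. By (1),
$$\mathbb EK^3\le C\,\mathbb Ef(M)^3\le C f(\mathbb EM)^3 .$$
The Paley–Zygmund inequality gives $\mathbb P(M\ge\mathbb EM/2)\ge c$. Therefore $\kappa=\mathbb Ef(M)\ge cf(\mathbb EM)/2$. This proves the moment bound, and also $\mathbb Ef(M)^3\le C\kappa^3$.

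Now put $W_a=\mathbb P(a\in\Pi\mid\Pi')$ and $U_a=\mathbb P(A_q=a\mid\Pi')-qW_a$. Both vanish unless $a$ is a union of blocks of $\Pi'$, in which case $W_a>0$. Given $\Pi'$, we have a single Ewens–Pitman urn on $M$ points. Cauchy–Schwarz and (6) for that urn give, with $0/0=0$,
$$\sum_a\frac{(\mathbb EU_a)^2}{\mathbb EW_a}\le\mathbb E\sum_a\frac{U_a^2}{W_a}\le Cq^2\,\mathbb E\min\big(f(M),q^2f(M)^3\big)\le Cq^2\min(\kappa,q^2\kappa^3).$$
This is (6) for the hierarchy. ∎

We now use a theorem of Roos [Ro, Theorem 1.1]. Suppose independent trials produce category $a$ with probability $p_{ia}$, and produce nothing with probability $1-p_i$, where $p_i=\sum_ap_{ia}$. Let $F$ be the vector of category counts and $\lambda(a)=\sum_ip_{ia}$. Then
$$d_{\rm TV}(F,\mathrm{Po}(\lambda))\le7.8\sum_{i,a}p_{ia}\min\Big(\frac{p_{ia}}{\lambda(a)},\,p_i\Big).\tag{7}$$
The result extends by truncation to countably many trials with $\sum_ip_i<\infty$.

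Apply it with $p_{ia}=\lambda_{q_i}(a)$. Put $\ell=\gamma\mu$, which is everywhere positive, and
$$\tau^2=\sum_a\frac{(\lambda(a)-\ell(a))^2}{\ell(a)},\qquad \beta=\sum_{i,a}\frac{p_{ia}^2}{\ell(a)} .$$
The sets with $\lambda(a)\ge\ell(a)/2$ contribute at most $2\beta$ to the sum in (7). Any other set contributes at most $\lambda(a)\le2(\lambda(a)-\ell(a))^2/\ell(a)$. Hence
$$d_{\rm TV}(F,\mathrm{Po}(\lambda))\le16(\beta+\tau^2),\tag{8}$$
and the term $\tau^2$ can be omitted if $\lambda\ge\ell/2$ everywhere.

Let $R$ be the density of $\mathrm{Po}(\lambda)$ with respect to $\mathrm{Po}(\ell)$. Under $\mathrm{Po}(\ell)$, direct calculation gives
$$d_{\rm TV}(\mathrm{Po}(\lambda),\mathrm{Po}(\ell))=\tfrac12\mathbb E|R-1|,\qquad \mathbb E(R-1)^2=e^{\tau^2}-1.\tag{9}$$

To prove the upper bound in (b), we may assume $D\le1/16$. Since $q_i^2\le D$, all $q_i\le1/4$. The triangle inequality and (6) give
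$$\tau\le CD,\qquad \beta\le C\kappa\sum_iq_i^2.\tag{10}$$
The terms with $\kappa q_i\le1$ contribute at most $D$ to $\kappa\sum q_i^2$. The others contribute at most $\big(\sum_{\kappa q_i>1}\sqrt\kappa\,q_i\big)^2\le D^2$. So (8) and (9) give $d\le CD$. The lower bound is part (a). ∎

## 6. Proof of Theorem 2(c) and the Corollary

Here $\kappa\to\infty$, and it suffices to argue along subsequences. If the weights are equal and $\kappa q_1$ stays bounded away from zero, then $D,t\to\infty$, and Lemma 4 gives $d\to1$.

So assume $\kappa\max_iq_i\to0$, and put $\varepsilon=\sum q_i^2$. For large $n$ we have $D=\kappa^{3/2}\varepsilon$ and $t=\sigma\gamma^{-1/2}D$. We may assume $t\to t_*\in[0,\infty]$. If $t_*=\infty$, Lemma 4 again gives $d\to1$.

Suppose $t_*<\infty$. By (3), uniformly in $a$,
$$h_a:=\frac{\lambda(a)}{\ell(a)}-1=\frac1\gamma\sum_iq_i\big(r_{q_i}(a)-1\big)=\frac{\varepsilon\kappa}\gamma\big(b_n(a)+o(1)\big).$$
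Therefore $\tau^2=\sum_a\ell(a)h_a^2\sim t^2$. Both $\max_a|h_a|$ and, by (10), $\beta$ are $O(\varepsilon\kappa)=O(t/\sqrt\kappa)=o(\tau)$. In particular $\lambda\ge\ell/2$ for large $n$. By (8) and (9),
$$d=\tfrac12\mathbb E|R-1|+o(\tau).$$

For $(Z_a)\sim\mathrm{Po}(\ell)$ we have
$$\log R=Y-(\tfrac12+o(1))\tau^2,\qquad Y=\sum_a(Z_a-\ell(a))\log(1+h_a).$$
For $j\ge2$, the $j$th cumulant of $Y/\tau$ is $\tau^{-j}\sum_a\ell(a)\log^j(1+h_a)$. It tends to $1$ for $j=2$ and to $0$ for $j\ge3$. So $Y/\tau$ converges in law to a standard normal variable $Z$, and
$$\frac{R-1}\tau\ \Longrightarrow\ \frac{e^{t_*Z-t_*^2/2}-1}{t_*}.$$
The right side is read as $Z$ when $t_*=0$.

By (9) the left side is bounded in $L^2$, so its first absolute moment converges. Thus $d/t$ tends to $(2\Phi(t_*/2)-1)/t_*$ if $t_*>0$, and to $1/\sqrt{2\pi}$ if $t_*=0$. This proves (c). ∎

**Proof of the Corollary.** The proofs of (b) and (c) for a single level used the law of a column only through the hypothesis of Lemma 4 and the conclusions of Lemma 5. We check both for $\mathrm{Beta}(q\theta,\theta)$ columns with $q=\gamma/m$.

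The probability of a pattern of size $k$, divided by $q\mu(a)$, is
$$r_q(a)=\prod_{i=1}^{k-1}\Big(1+\frac{q\theta}i\Big)\prod_{i=0}^{n-1}\Big(1+\frac{q\theta}{\theta+i}\Big)^{-1}.$$
This is at most $\prod_{i\ge1}(1+\theta^2/i^2)$, which gives (2). Expanding the product gives (3) with $b_n=\kappa^{-1}\sum_{i=1}^{k-1}\theta/i-1$. As before, $\|b_n\|^2\to1/3$.

A column is nonempty with probability $1-\prod_{i=0}^{n-1}(1+q\theta/(\theta+i))^{-1}$. This lies between $q/(1+q)$ and $1-e^{-q\kappa}$, so Lemma 4 applies.

Finally, $t=(\gamma\kappa)^{3/2}/(\sqrt3\,m)$ and $\kappa\sim\theta\log n$. ∎

## 7. Proof of Theorem 3

Part (a) adapts the duality method of Rhee and Talagrand [Rh, RT] to partitions with infinitely many blocks and with dust. Part (c) extends the classical fact that decreasing densities allow perfect packing [CL].

**(a)** A nonnegative superadditive $f$ is nondecreasing and has $f(0)=0$. So $\sum_jf(P_j)\le f(1)$, and taking expectations gives (S).

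For the converse, let $\nabla=\{x_1\ge x_2\ge\dots\ge0:\sum x_j\le1\}$, which is compact in the product topology. By Kingman's theorem, laws on $\nabla$ correspond to laws of exchangeable partitions. Let $g\in C_c((0,1])$ and set $g(0)=0$. Since $x_j\le1/j$, the function
$$(y,x)\mapsto\sum_jg(yx_j)$$
on $[0,1]\times\nabla$ involves only finitely many coordinates, and so is continuous.

Consequently the affine map $\mathcal T$ that sends a law on $\nabla$ to its measure $\mathbb E\sum_{P_j>0}\delta_{P_j}$ is continuous. Its image $\mathcal N$ is convex and vaguely compact.

Suppose $\nu\notin\mathcal N$. By the Hahn–Banach theorem there is a real-valued $g\in C_c((0,1])$ with
$$\int g\,d\nu>\max_{x\in\nabla}\sum_jg(x_j).$$
Define $f(y)=\max_{x\in\nabla}\sum_jg(yx_j)$, which is continuous. Equivalently, $f(y)$ is the supremum of $\sum_jg(y_j)$ over finite lists of positive numbers with sum at most $y$. The empty list gives $f\ge0$. One-element lists give $f\ge g$. Concatenating lists gives superadditivity. But $\int f\,d\nu\ge\int g\,d\nu>f(1)$, so (S) fails.

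Thus (S) implies $\nu\in\mathcal N$. Since $\nu$ determines the probability measure $\varsigma$, this proves (a).

**(b)** The law of $H$ is determined by its Lévy measure and its drift. Since $\mathbb EH=B$, the drift must be $(1-\int p\,\nu_s(dp))B(ds)$. So $H$ is a generalized beta process exactly when $\nu_s=\mathcal T(\pi_s)$ almost everywhere for some measurable family $\pi$.

Necessity now follows from (a). For sufficiency, (a) gives $\nu_s\in\mathcal N$ almost everywhere. The map $\mathcal T$ is a continuous surjection between compact metrizable spaces, so it has a Borel right inverse. Applying this inverse to $\nu_s$ gives the required family.

**(c)** Let $f$ be continuous and superadditive, and put $G(y)=\int_0^yf$. Then
$$2G(y)=\int_0^y\big(f(p)+f(y-p)\big)dp\le yf(y).$$
So $G(y)/y^2$ is nondecreasing, and $G(y)\le y^2G(1)\le f(1)y^2/2$. Integrating over level sets gives
$$\int_0^1 f(p)v(p)\,dp\le f(1)\int_0^1 p\,v(p)\,dp\tag{11}$$
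for every nonnegative nonincreasing $v$. Inequality (11) also holds for nonnegative $v$ symmetric about $1/2$, because $f(p)+f(1-p)\le f(1)$.

Now $w$ is the sum of the symmetric function $w(\max(p,1-p))$ and the nonnegative nonincreasing function $(w(p)-w(1-p))\mathbf 1\{p<1/2\}$. So (11) holds for $w$. As $\int p\,w(p)\,dp\le1$, condition (S) follows.

A nonincreasing $w$ clearly satisfies the hypothesis. Under the Pitman–Yor condition, $w(p)=h(p)/(p(1-p))$ with $h$ nonincreasing. Then
$$w(p)-w(1-p)=\frac{h(p)-h(1-p)}{p(1-p)},$$
which is nonnegative and nonincreasing on $(0,1/2)$.

**(d)** Given positive integers $a_1,\dots,a_r,T$, it is NP-complete to decide whether $T=\sum n_ia_i$ for some nonnegative integers $n_i$. This is the integer knapsack problem [PS, Chapter 15]. Put $W=3T\prod_ia_i$, $x_i=a_i/W$ and $y=1-T/W\ge2/3$. Let
$$\varsigma=c\Big(y\,\delta_y+T\sum_ix_i\delta_{x_i}\Big),$$
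where $c$ is the normalizing constant. These data can be computed in polynomial time.

Suppose $\varsigma$ is structural. Then the frequencies sum to one, and all positive frequencies lie in $\{y,x_1,\dots,x_r\}$. With positive probability $y$ occurs, necessarily once. The other frequencies then sum to $T/W$, which gives a representation of $T$.

Conversely, suppose $T=\sum n_ia_i$, so that each $n_i\le T$. With probability $c$, take one block of frequency $y$ and $n_i$ blocks of frequency $x_i$ for every $i$. With probability $c(T-n_i)x_i$, take $1/x_i$ blocks of frequency $x_i$; this number is an integer. These probabilities sum to one, and the resulting structural distribution is $\varsigma$. ∎
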